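\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{hyp}[lemma]{Hypothesis}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qh}{\widehat Q}
\newcommand{\Wt}{\widetilde W}
\newcommand{\kk}{\mathfrak k}
\newcommand{\al}{\alpha}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\hgt}{ht}
\begin{document}
\title[Fusion systems of simply laced type]{The saturated fusion systems on a Sylow $p$-subgroup of a Chevalley group of simply laced type}
\author{Claude}
\date{Autonomous unpublished manuscript}
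\begin{abstract}
Let $G$ be a simple Chevalley group in characteristic $p$, of simply laced type and rank at least four, other than $\mathrm L_5(2)$ and $\Omega_8^+(2)$. We show that every saturated fusion system $\F$ on a Sylow $p$-subgroup of $G$ with $O_p(\F)=1$ is the fusion system of a group between $G$ and $\Aut(G)$.
\end{abstract}
\maketitle

Parker and Semeraro \cite[Conjecture 2]{PS} made the following conjecture. \emph{Let $G$ be a simple group of Lie type in characteristic $p$, not of the form $\mathrm{PSp}_4(p^a)$, with Sylow $p$-subgroup $S$. Apart from finitely many exceptions, each saturated fusion system $\F$ on $S$ with $O_p(\F)=1$ comes from a group between $G$ and $\Aut(G)$.}

The fusion systems in Lie rank two are known; van Beek \cite{vB} completed the work of several authors. In higher rank, as far as we know, only small cases have been treated. These are $\mathrm L_4(p)$ for $p\ge5$ \cite{MM}, the $2$-groups of order at most $2^{10}$ \cite{AOV,BGLB}, and the two exceptions below. Oliver and Ventura \cite{OV} dealt with $\mathrm L_5(2)$, where $\mathrm M_{24}$ and $\mathrm{He}$ appear. Stroth \cite{St} showed that on a Sylow $2$-subgroup of $\Omega_8^+(2)$ the system $O^{2'}(\F)$ is that of $\Omega_8^+(2)$ or $\mathrm P\Omega_8^+(3)$. He names $\Omega_8^+(2^a)$ and $\Omega^+_{2n}(2)$ as further cases to be studied. We settle both families, as part of the following result for all primes.

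\begin{main}
Let $q$ be a power of a prime $p$. Let $G$ be one of the simple groups
\[\mathrm L_{n+1}(q)\ (n\ge4),\quad \mathrm P\Omega^+_{2n}(q)\ (n\ge4),\quad E_6(q),\quad E_7(q),\quad E_8(q),\]
other than $\mathrm L_5(2)$ and $\Omega_8^+(2)$. If $\F$ is a saturated fusion system on a Sylow $p$-subgroup of $G$ with $O_p(\F)=1$, then $\F$ is isomorphic to the $p$-fusion system of a group $H$ with $G\le H\le\Aut(G)$ and $p\nmid|H:G|$.
\end{main}

\begin{cor}
For these $G$, the only reduced fusion system on a Sylow $p$-subgroup of $G$ is, up to isomorphism, that of $G$.
\end{cor}

Thus the conjecture holds for the simply laced types of rank at least four, with exactly two exceptions. We do not prove the full conjecture: type $A_3$ and the other groups of rank at least three are not covered. The classification of the finite simple groups is not used.

Here is an outline of the proof. As in \cite{St}, the main tool is the special subgroup $Q$ of $S$ whose centre $Z$ is the highest root group. We first show that $Q$ is normal in $C_\F(Z)$. An essential subgroup not containing $Q$ is then the centralizer of a conjugate of an element of $Z$, and counting root vectors determines it. An essential subgroup containing $Q$ is handled by induction on the rank, using the module $Q/Z$. The outcome is Theorem \ref{ess}, an analogue of the Borel--Tits theorem which does not require $O_p(\F)=1$. We then determine the automizers and the subsystems of rank two and three, and construct a building.

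Several devices are borrowed. Proposition \ref{normal} begins in the manner of Goldschmidt's lemma on weakly closed abelian subgroups \cite{Gd}; see \cite{Ol} for fusion systems. Lemma \ref{gen} is standard in the amalgam method, compare \cite{MSS}. The recognition of fusion systems through chamber systems is due to Onofrei \cite{On}.

\section{Preliminaries}

Our reference for fusion systems is \cite{AKO}. We use the Alperin--Goldschmidt theorem (I.3.5), the resulting criterion for normality (I.4.5) and the model theorem (I.4.9). An element \emph{stabilizes} a series if it normalizes the terms and centralizes the factors. We write $[V,B;i]$ for the $i$-fold commutator. A group generated by conjugates of $S$ centralizes every invariant section that $S$ centralizes; we use this freely.

\begin{hyp}\label{emb}
$E$ is a normal $p$-subgroup of the finite group $L$, and $T$ is a Sylow $p$-subgroup of $L$. Further $T\le L_0<L$, and $L_0/E$ is strongly $p$-embedded in $L/E$.
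\end{hyp}

Then $E=O_p(L)$, and a $p$-subgroup containing an element of $L_0\setminus E$ lies in $L_0$. If $p=2$, the involutions of $T/E$ are central in $T/E$ and conjugate in $L/E$ \cite{Be}. The main example is a model $L$ for $N_\F(E)$, with $E$ essential and $T=N_S(E)$. In that case $C_L(E)\le E$, and we have:
\begin{equation}\label{up}
\text{if $R\le S$ is normalized by $E$ and $R\cap T\le E$, then $R\le E$.}
\end{equation}

Let $X\le T$ be normalized by $E$, with $X\not\le E$. An \emph{$X$-group} is a subgroup $H$ of $L$ that is minimal subject to $XE\le H\not\le L_0$.

\begin{lemma}\label{gen}
Let $H$ be an $X$-group, $g\in H\setminus L_0$ and $a\in X\setminus E$.
\begin{itemize}
\item[(a)] $H=\gen{a,X^g}E=\gen{X,a^g}E$ and $O_p(H)=E$.
\item[(b)] If $a$ centralizes an $H$-invariant section, then so does $O^p(H)$.
\item[(c)] Let $V$ be an $H/E$-module with $[V,X,X]=0$. Put $V_1=[V,X]$, $V_2=V_1^g$ and $V_0=V_1\cap V_2$. Then $v\mapsto[v,a]$ induces a bijection $V_2/V_0\to V_1/V_0$.
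\end{itemize}
\end{lemma}
\begin{proof}
Neither $a^g$ nor $a^{g^{-1}}$ lies in $L_0$, so minimality gives (a), and (b) follows. In (c), $[V_2,a]+V_2$ is invariant under $a$ and $X^g$, so it contains $V_1$. The map is therefore onto, and the two groups have the same order.
\end{proof}

\begin{lemma}\label{pair}
Let $a=1+e$ and $b=1+f$ act on a finite $\FF_p$-space $V$, with $e^2=f^2=0$. Then $c=ef+fe$ commutes with $e$ and $f$. Write $V=V^+\oplus V^0$ with $c$ invertible on $V^+$ and nilpotent on $V^0$. Then $\gen{a,b}$ acts on $V^0$ as a $p$-group. On $V^+=eV^+\oplus fV^+$ the elements $a,b$ act as the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ over $\FF_p[c]$. In particular $\gen{a,b}$ is a $p$-group if $fef=0$.
\end{lemma}

This is a direct computation. By Dickson's theorem \cite[2.8.4]{Go}, on each nontrivial composition factor $\gen{a,b}$ induces a \emph{Dickson group}. For odd $p$ this is $\SL_2(p^k)$, or $\SL_2(5)$ if $p=3$. For $p=2$ it is dihedral of twice odd order.

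\begin{lemma}\label{sl2}
Let $p$ be odd and $C_L(E)\le E$. Let $x\in T\setminus E$ act quadratically on all chief factors in $E$, and let $H$ be an $\gen xE$-group. Then $H/E\cong\SL_2(p)$. There is $g\in H\setminus L_0$ such that $t=g^2$ is the central involution modulo $E$, and the following holds on each $H/E$-module $V$ on which $x$ is quadratic. The module $[V,t]$ is a sum of natural modules, $[v^g,x]=\pm v$ for $v\in C_{[V,t]}(x)$, and $g$ centralizes $C_V(t)$.
\end{lemma}
\begin{proof}
The kernel of $H$ on a noncentral chief factor in $E$ lies in $L_0$. The quotient is a Dickson group in which $x$ lies in a unique maximal subgroup. So it is $\SL_2(p)$, and $H\cap L_0$ is the preimage of a Borel subgroup. Hence $H/E$ is a central extension of $\mathrm{PSL}_2(p)$ by a $2$-group, and is generated by $p$-elements. Thus $H/E\cong\SL_2(p)$.

Let $g$ be the Weyl element with $g\equiv xx^gx$. In the notation of Lemma \ref{pair} for $x$ and $x^g$, we have $g^2-2(1+c)g+1=0$. So $c=-1$ on $[V,t]$. On $C_V(t)$ the element $g$ commutes with $x$, so $H$ acts there as a $p$-group.
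\end{proof}

The Chevalley--Warning theorem gives the following.

\begin{lemma}\label{cw}
Let $Y$ be a finite vector space of characteristic $p$. Let $\Omega$ be the common zero set of polynomials without constant term, whose degrees sum to less than $\dim Y$. Then a $p$-group acting linearly on $Y$ and preserving $\Omega$ fixes a nonzero point of $\Omega$.
\end{lemma}

\section{Some results about the Sylow $p$-subgroup}

Let $\Phi$ be an irreducible simply laced root system of rank $n\ge2$, with $(\al,\al)=2$ and simple roots $\al_1,\dots,\al_n$ in Bourbaki's numbering. Let $U=U(\Phi)$ be generated by the root groups $X_\al=\{x_\al(t):t\in\FF_q\}$, $\al>0$, and put $X_j=X_{\al_j}$. For the induction we allow
\[S=U\times P,\qquad P\text{ elementary abelian}.\]
Let $K_J$ be generated by $P$ and the $X_\al$ such that the support of $\al$ is not contained in $J$. Put $E_j=K_{\{j\}}$. The groups $U_{>\al}$ and $U_{\ge\al}$ refer to the usual partial order on roots.

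Let $\theta$ be the highest root, $\Psi=\{\mu:(\mu,\theta)=1\}$ and $\Phi_0=\Phi\cap\theta^\perp$. Put
\[Z=X_\theta,\quad Q=\gen{X_\mu:\mu\in\Psi},\quad \Qh=Q\times P,\quad W=Q/Z,\quad \bar S=S/\Qh=U(\Phi_0).\]
The commutator map makes $W$ a symplectic $\FF_q$-space of dimension $2d$. It has a basis $v_\mu$, $\mu\in\Psi$, where $v_\mu$ pairs with $v_{\theta-\mu}$. The group $\bar S$ acts faithfully on $W$, with $x_\gamma(t)=1+te_\gamma$. Here $e_\gamma v_\mu=\pm v_{\mu+\gamma}$ if $(\mu,\gamma)=-1$, and $e_\gamma v_\mu=0$ otherwise. Let $W_{\ge i}$ be spanned by the $v_\mu$ of height at least $i$. In type $A_n$ the module $W$ is the sum of a natural module and its dual.

The system $\Phi_0$ has at most one component $\Phi_1$ of rank at least two. The following data can be read off from the root systems.
\[\begin{array}{c|ccccc}
\Phi&A_n&D_n&E_6&E_7&E_8\\\hline
\Phi_0&A_{n-2}&A_1\times D_{n-2}&A_5&D_6&E_7\\
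d&n-1&2n-4&10&16&28\\
r&2&4&6&8&12\\
m&n-2&\max(3,n-3)&5&5&7\\
c_0&0&1&2&3&5
\end{array}\]
The last three rows have this meaning.
\begin{itemize}
\item $r$ is the rank of $e_\gamma$ for $\gamma\in\Phi_1$, and $\dim[W,\tau]\ge r$ for all $1\ne\tau\in\bar S$.
\item $\Phi_1^+$ contains an upwardly closed set of $m$ roots with pairwise inner product $1$.
\item Suppose $\Psi$ is split into two nonempty sets, and each root of the first lies above each root of the second. Then one of the sets has at most $c_0$ elements.
\end{itemize}
Moreover $W_{\ge2}$ has codimension at most $2$, and $W_{\ge3}$ has codimension at most $4$.

For $\al\in\Psi$ let $\Delta(\al)=\{\delta\in\Phi_0^+:(\delta,\al)=-1\}$. There are $d-1$ such roots $\delta$ in $\Phi_0$, and $\hgt\al-1$ of them are negative. The $X_\delta$ with $\delta\in\Delta(\al)$ commute, and their product is regular on the orbit of $v_\al$. Hence
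\begin{equation}\label{orb}
|v_\al^{\bar S}|=q^{|\Delta(\al)|}=q^{\,d-\hgt\al}.
\end{equation}

\begin{lemma}\label{sing}
If $1\ne\tau\in\bar S$ and $\al\in\Psi$, then $v_\al+[W,\tau]\not\subseteq v_\al^{\bar S}$.
\end{lemma}
\begin{proof}
Order the roots by a generic linear form that is positive on $\Phi^+$. A vector in the orbit is $v_\al+a+a^\#+a'$, where the last three terms involve the weights having product $1,0,-1$ with $\al$. The map $a\mapsto a^\#$ is quadratic. Its polarization sends $(v_{\al+\delta},v_{\al+\delta'})$ to $\pm v_{\al+\delta+\delta'}$ if $\delta\perp\delta'$, and to $0$ otherwise. The least weight of $a+a^\#+a'$ is that of $a$.

If the inclusion holds, then $\#$ is additive on the vectors $a$ arising from $[W,\tau]$. Let $\gamma$ be the least root occurring in $\tau$. Choose $\mu\in\Psi$ with $(\mu,\gamma)=-1$, and put $\mu'=\theta-\mu-\gamma$. The vectors $[v_\mu,\tau]$ and $[v_{\mu'},\tau]$ have the orthogonal least weights $\mu+\gamma$ and $\theta-\mu$. So the polarization has a nonzero least term on them, a contradiction.
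\end{proof}

\begin{lemma}\label{wc}
$\Qh$ is characteristic in every subgroup of $S$ containing it. Hence it is weakly closed in every saturated fusion system on $S$.
\end{lemma}
\begin{proof}
Let $\Qh\le F\le S$, and let $Q^*\ne\Qh$ be the image of $\Qh$ under an automorphism of $F$. The groups $Z(F)=ZP$ and $Z=Z(F)\cap F'$ are invariant. So $Z(Q^*)=ZP$ and $(Q^*)'=Z$. The space $\Sigma=[W,Q^*]$ is nonzero. It comes from $\Qh\cap Q^*$, so it is centralized by $Q^*$. Also $\Sigma^\perp=C_W(Q^*)$.

Fix a nonzero homomorphism $\lambda:Z\to\FF_p$. For $v\in Q^*$ define $u_v\in W/\Sigma^\perp$ by $\lambda[\sigma,v]=\lambda(\sigma,u_v)$ for $\sigma\in\Sigma$. The map $v\mapsto u_v$ is onto, since $\lambda[\,,]$ is nondegenerate on $Q^*/ZP$. The Hall--Witt identity gives $[u,v,v']=[u,v',v]$ for $u\in Q$ and $v,v'\in Q^*$. Taking adjoints, we get $[u_{v'},v]=[u_v,v']$. Thus $[W,v]=\{[u_v,v']:v'\in Q^*\}$. Choosing $u_v=v_\al\notin\Sigma^\perp$ contradicts Lemma \ref{sing}.
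\end{proof}

\begin{lemma}\label{fork}
Let $\Phi=D_n$ and $K=K_{\{n-1,n\}}$. Let $M$ be a finite group with Sylow $p$-subgroup $S$, generated by conjugates of $S$, with $K\unlhd M$ and $C_M(K)\le K$. Then $M/K$ acts faithfully on a $4$-dimensional $\FF_q$-space, preserving a nondegenerate symmetric bilinear form. The group $S/K$ acts as a Sylow subgroup of $\Omega_4^+(q)$.
\end{lemma}
\begin{proof}
By Lemma \ref{wc}, $M$ normalizes $\Qh$. It centralizes $Z(\Qh)$, so it acts linearly on $W$ with kernel $\Qh$. Write $W=\gen{e,f}\otimes V$, where $V$ is the natural module for $D_{n-2}$ and $X_1$ fixes $e$. Let $V_4$ be the middle $4$-space of $V$. Let $v$ be the weight vector just below it; omit $v$ if $n=4$.

The group $S$ centralizes all factors of the series $[W,K;i]$ except $Y=f\otimes V_4\oplus\gen{e\otimes v}$ and its dual. Each $k\in K$ defines a form $([w,k],w')$ on $Y$. If $k$ has a nontrivial $X_1$-coordinate, this form has rank at least $4$ and restricts to a nonzero multiple of the form of $V_4$. For $n\ge5$ the other nonzero forms have rank $2$, and pair $e\otimes v$ with $f\otimes V_4$. The sum of their radicals is $f\otimes V_4$. So $f\otimes V_4$ is $M$-invariant, and $M$ preserves its form because $S$ does. The kernel of this action stabilizes a series of $W$. It is thus a $p$-group, and equals $K$.
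\end{proof}

Now let $P=1$, $n\ge4$, $|J|\le2$ and $K=K_J$. Grade the roots by the sum of their coefficients outside $J$. Both central series of $K$ are given by this grading \cite{ABS}. The associated Lie ring $\kk=\bigoplus\kk_i$ is the graded nilradical over $\FF_q$, with Chevalley basis $e_\al$.

\begin{lemma}\label{lin}
A group generated by conjugates of $S$ and normalizing $K$ acts $\FF_q$-linearly on $\kk$.
\end{lemma}
\begin{proof}
Let $C$ be the ring of additive graded maps $\lambda$ with $\lambda[v,w]=[\lambda v,w]$. It is commutative, as $\kk_1\cap Z(\kk)=0$, and it contains $\FF_q$. The group acts on the largest reduced subring $C_s$ of $C$. Now $S$ lies in a connected algebraic group of automorphisms of $\kk\otimes\bar\FF_q$. That group fixes the idempotents of $C\otimes\bar\FF_q$. So $S$, and with it the whole group, centralizes $C_s\supseteq\FF_q$.
\end{proof}

\section{The essential subgroups of $S$}

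Throughout, $\F$ is a saturated fusion system on $S=U\times P$.

\begin{proposition}\label{normal}
$\Qh$ is normal in $C_\F(Z)$.
\end{proposition}
\begin{proof}
We may assume that $Z$ is central in $\F$. Let $E$ be essential with $\Qh\cap E$ invariant under $\Aut_\F(E)$. Then $N_{\Qh}(E)$ stabilizes $1\le Z\le\Qh\cap E\le E$, and so $\Qh\le E$. It therefore suffices to show that $\Qh$ is strongly closed.

Suppose not. Let $N$ be the largest order of a subgroup of $\Qh$ that some morphism maps out of $\Qh$. Such subgroups of order $N$ contain $Z$, and they are proper by Lemma \ref{wc}. We have
\begin{equation}\label{a1}
\text{morphisms map subgroups of $\Qh$ of order greater than $N$ into $\Qh$.}
\end{equation}
Call $(Q_0,B)$ a \emph{pair} if $Q_0\le\Qh$ has order $N$, the group $B\not\le\Qh$ is $\F$-conjugate to $Q_0$, and the two groups normalize each other. Pairs exist. Indeed some $\F$-automorphism of a subgroup $F$ moves a subgroup of $\Qh\cap F$ of order $N$ out of $\Qh$, and by \eqref{a1} that subgroup is $\Qh\cap F$.

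For a pair there is $\varphi:N_S(B)\to S$ with $B\varphi\le\Qh$, since $Q_0\unlhd\Qh$ and $\Qh$ is weakly closed. By \eqref{a1} for $\varphi^{-1}$, no proper overgroup of $B$ is mapped into $\Qh$. Hence $(B\varphi,Q_0\varphi)$ is a pair, and by \eqref{a1} again
\begin{equation}\label{a2}
N_{\Qh}(B)=Q_0.
\end{equation}

Choose a pair with $D=Q_0\cap B$ of maximal order. Put $F=Q_0B$ and $Q_1=N_{\Qh}(F)>Q_0$. By \eqref{a1} we may take $F$ fully normalized. The group $F/D$ is elementary abelian. Two distinct $\F$-conjugates of $Q_0$ between $D$ and $F$ meet in $D$, because a suitable $\varphi$ turns them into a pair. Pull back an element of $N_{\Qh}(F\varphi)\setminus B\varphi$. This gives $g\in\Aut_\F(F)$ centralizing $D/Z$, and $Q_0^g\ne Q_0$ by \eqref{a2}. So we may assume $B=Q_0^g$. We claim:
\begin{equation}\label{a3}
\text{each $t\in\Aut_\F(F)$ normalizing $Q_0$ extends in $\F$ to $\Qh F$.}
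\end{equation}
The stabilizer of $1\le Z\le Q_0\le F$ is a normal $p$-subgroup of the normalizer of $Q_0$ in $\Aut_\F(F)$. So it lies in $\Aut_S(F)$, and $t$ extends to $Q_1F$. Decompose this extension by the Alperin--Goldschmidt theorem. By \eqref{a1}, each essential subgroup $E$ that occurs has $|\Qh\cap E|>N$, so $\Qh\cap E$ is invariant. Thus $\Qh\le E$, and \eqref{a3} follows.

In $\Wt=\Qh/Z$ put $W_{-1}=D/Z$, $W_0=Q_0/Z$ and $W_{i+1}=\{w:[w,B]\le W_i\}$ for $i\ge0$. Let $k$ be minimal with $W_k=\Wt$. The group $B$ centralizes $W_{-1}$ and $W_0/W_{-1}$, and $W_1=Q_1/Z$. We claim that for $i\ge1$ and $w\in W_i\setminus W_{i-1}$,
\begin{equation}\label{a4}
b\mapsto[w,b]\text{ induces a bijection }B/D\to W_{i-1}/W_{i-2}.
\end{equation}
For $i=1$ the map is injective, since $B\cap B^w=D$ by \eqref{a2}. For $i\ge2$ pick $b'$ with $[w,b']\notin W_{i-2}$. Then $[w,b,b']=[w,b',b]\notin W_{i-3}$ for all $b\notin D$, which gives injectivity. Likewise $w\mapsto[w,b]$ embeds each factor in the previous one. Comparing orders proves \eqref{a4}. In particular
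\[W_{k-1}=[\Wt,B]+C_{\Wt}(B),\qquad W_{k-2}=[\Wt,B;2]+W_{-1}.\]

\emph{Let $p$ be odd.} For $a\in Q_1\setminus Q_0$, the group generated by the automorphisms $a$ and $a^g$ acts on $F/D$ through $\SL_2(\FF_p[c])$, as in Lemma \ref{pair}. Conjugates of $Q_0/D$ are equal or complementary, so every lower left entry $h_{21}$ is zero or a unit. By Dickson's theorem some $h$ has trace zero and $h_{21}\ne0$ modulo a maximal ideal. Then $(h^2)_{21}=\operatorname{tr}(h)h_{21}$ is a non-unit, so $\operatorname{tr}(h)=0$. Thus $t=h^2$ inverts $F/D$. By \eqref{a3} it acts on $\Wt$, preserving the commutator form. By \eqref{a4} it acts as $\pm1$ on $\Wt/W_{k-1}$.

Let $j$ be maximal with $[\Wt,B;j]\ne0$. Then
\[f(w,b_1,\dots,b_j,w')=([w,b_1,\dots,b_j],w')\]
is a nonzero multi-additive function of $w,w'\in\Wt/W_{k-1}$ and $b_i\in B/D$. Invariance under $t$ shows that $j$ is even. So $f$ is alternating in $w,w'$. Given $w\notin W_{k-1}$, $w'$ and $b_1$, use \eqref{a4} to find $b_1'$ with $[w',b_1]\equiv[w,b_1']$ modulo $W_{k-2}$. As $j\ge2$, we get $f(w',b_1,\dots,b_j,w)=f(w,b_1',b_2,\dots,b_j,w)=0$. So $f=0$, a contradiction.

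\emph{Let $p=2$.} As $b^2\in Z$ for $b\in B$, \eqref{a4} gives $k=1$. Put $W_*=[\Wt,B]\cap W_{-1}$. It is orthogonal to $W_0$, and $[\Wt,B]=\{[w,b]:b\in B\}+W_*$ for each $w\notin W_0$. Since $W_0$ is the sum of $P$ and a proper subspace of $W$, we may take $w=v_\al$. So $W_*\ne0$ by Lemma \ref{sing}. Its preimage $D_*$ is centralized by $Q_0$ and by $B=Q_0^g$, but not by $\Qh$.

Let $a_1,a_2\in\Qh\setminus Q_0$, and work in $\Out_\F(F)$. Both have fixed space $Q_0/D$ on $F/D$. Choose $h$ in the dihedral group $\gen{a_1,a_2^g}$ such that $\gen{a_1,a_2^{gh}}$ is a Sylow $2$-subgroup of it. This subgroup has a nonzero fixed point, so $Q_0^{gh}=Q_0$. By \eqref{a3}, $a_2^{gh}$ is induced by some $a_3\in\Qh$. If $a_1a_3\notin Q_0$, then $a_1a_3$ is central in the dihedral group and normalizes $B$, against \eqref{a2}. So $a_1a_3\in Q_0$.

Now $gh$ stabilizes $1<Z<D_*$, and the automorphisms of $D_*$ with this property commute. Hence all elements of $\Qh\setminus Q_0$ induce the same nontrivial automorphism of $D_*$. This forces $|\Qh:Q_0|=2$. Then $q=2$, $|W_*|=2$ and $\dim[W,b]\le2$ for $b\in B$. So $\Phi=A_n$. But there $B$ acts nontrivially on both summands of $W$, so $W_0=[\Wt,B]+C_{\Wt}(B)$ has index at least $4$.
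\end{proof}

We turn to the essential subgroups that do not contain $Q$.

\begin{hyp}\label{out}
$E$ is essential, $Q\not\le E$, and $L$ is a model for $N_\F(E)$. Put $Q_0=Q\cap E$ and $X=N_Q(E)$. Let $H$ be an $X$-group contained in a $T$-group, and $Z_0=C_Z(H)$. For $g\in H\setminus L_0$ put $R=Q_0^g$ and $D=Q_0\cap R$, and let $y\in Z^g\setminus Z_0$. The images of $Q_0$ and $D$ in $W$ are $W_0$ and $\bar D$.
\end{hyp}

Call $\al\in\Psi$ \emph{extremal} if it is maximal subject to $X_\al\not\le E$. Then $X_\al\le X$. Fix a nonzero homomorphism $\lambda_0:Z/Z_0\to\FF_p$. Orthogonality of subgroups of $W$ refers to $\lambda_0(\,,)$; for subspaces this is the usual notion.

\begin{lemma}\label{basic}
We have $Z\cap Z^g=Z_0<Z$ and $E=C_S(y)$. If $a\in X\setminus Q_0$, then $Q_0=\{[a,r]:r\in R\}DZ$. In particular $|W_0|\le q^{\,d-\hgt\al}|\bar D|$ for extremal $\al$.
\end{lemma}
\begin{proof}
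Suppose $H$ centralizes $Z$. By Proposition \ref{normal} it normalizes $\Qh\cap E$. So $X$ stabilizes an $H$-invariant series of $E$, against Lemma \ref{gen}. Thus $Z_0<Z$. The group $Z\cap Z^g$ is centralized by $\gen{X,X^g}E=H$. If $y$ were centralized by some $a\in T\setminus E$, it would be centralized by $\gen{a,T^g}\ge H$. So $C_T(y)=E$, and \eqref{up} gives $C_S(y)=E$.

We have $[E,X]\le Q_0$, $[E,X^g]\le R$ and $[Q_0,R]\le D$. So $[a,R]ZR$ is normalized by $a$, $X^g$ and $E$. It is thus normal in $H$, and contains $Q_0$. Finally $r\mapsto[a,r]DZ$ is a homomorphism. The bound follows from \eqref{orb}.
\end{proof}

\begin{lemma}\label{inQ}
Suppose $y\in\Qh$ for some choice of $g$ and $y$. Then $y\in Z_2(S)$. If $n\ge4$, then $E=E_j$ with $\al_j\in\Psi$.
\end{lemma}
\begin{proof}
Here $W_0=y^\perp$ is a hyperplane. Since $D'\le Z\cap Z^g=Z_0$, the group $\bar D$ is isotropic and $|\bar D|\le q^d$. By Lemma \ref{basic} all extremal roots are simple. So $W_{\ge2}\le y^\perp$, which means $y\in Z_2(S)$.

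If now $E=C_S(y)$ is not some $E_j$, then $\Phi=A_n$. Further $E$ contains $X_2,\dots,X_{n-1}$ and an element $e=x_{\al_1}(s)x_{\al_n}(t)$ with $st\ne0$. For $n\ge4$ the commutator $[e,X_2,\dots,X_{n-1},e]$ shows that $Z=\gamma_n(E)$. Then $H$ normalizes and so centralizes $Z$, a contradiction.
\end{proof}

In the next four lemmas we assume that $y\notin\Qh$ for all choices. Then $Z\cap R=Z_0$. Hence $D\cap Z=Z_0$ and $[D,Q_0]\le Z_0$, so $\bar D\le W_0^\perp$. Moreover
\begin{equation}\label{aniso}
[a,y]\notin D\quad\text{for all }a\in X\setminus Q_0.
\end{equation}
For otherwise $y^a\in R$, and then $y^{ag^{-1}}\in Q\cap Z^{gag^{-1}}=Z_0$, as $gag^{-1}\notin L_0$.

Let $Y=\{u\in Q:[u,y]\in DZ\}$, and define
\[\kappa:Y/Q_0\to DZ/D\cong Z/Z_0,\qquad\kappa(u)=[u,y]D.\]
In additive notation $\kappa(u+u')=\kappa(u)+\kappa(u')+([u,y],u')$. So $\kappa$ is an $E$-invariant polynomial map of degree at most two over $\FF_p$. By \eqref{aniso} it has no nontrivial $E$-fixed zero.

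\begin{lemma}\label{bound}
$\dim C_W(y)\le d+2-\hgt\al$ for each extremal $\al$.
\end{lemma}
\begin{proof}
Put $s=|C_W(y):W_0|$. As $[W,y]=C_W(y)^\perp$, we have $|\bar D:\bar D\cap[W,y]|\le s$. The map $\kappa$ is additive and injective on $C_W(y)/W_0$, which lies in the radical of its polarization. So it induces a map from a space of order $|\bar D\cap[W,y]|$ to one of order at most $q/s$. The zeros of the two maps correspond bijectively. Lemma \ref{cw} gives $|\bar D\cap[W,y]|\le(q/s)^2$. Hence $s|\bar D|\le q^2$, and Lemma \ref{basic} applies.
\end{proof}

\begin{lemma}\label{even}
If $p=2$, then $\Phi=A_3$ and $X_2S'P\le E$.
\end{lemma}
\begin{proof}
As $y^2=1$, we have $\dim C_W(y)\ge d$. By Lemma \ref{bound}, $W_{\ge3}\le W_0$. Also either $\dim C_W(y)=d$, or $\dim C_W(y)=d+1$ and $W_{\ge2}\le W_0$. This leaves $A_3$, $A_4$, $A_5$ and $D_4$. In type $D_4$ the group $\bar S$ is faithful on $W_{\ge3}$, a contradiction. In type $A_n$, $\dim C_W(y)$ is even.

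For $A_4$ we get $W_0=W_{\ge2}$. By Lemma \ref{basic}, $W_0$ lies in the sum of $W_0^\perp$ and one summand of $W$. This is false.

For $A_5$ we get $W_0=C_W(y)=W_{\ge3}$. Use $6\times6$ matrices, and let $A$ be the product of $P$ and the upper right $3\times3$ block. Then $y\in C_S(Q_0)=A$. Up to conjugacy the block of $y$ is $ae_{34}+be_{25}+ce_{16}$ or $ae_{24}+be_{35}+ce_{16}$, with $ab\ne0$. In the first case $E=A$. Then $T/E=U(A_2)\times U(A_2)$ has noncentral involutions, which is impossible.

In the second case $|E:A|=q$ and $X=Q_0\gen{e_{13},e_{46}}$. Also $Z(E)=\gen{y,e_{15},e_{16},e_{25},e_{26}}P$, the spans being taken over $\FF_q$. So $X$ centralizes a subgroup of index $q$ in $Z(E)$, and $|Z(E):C_{Z(E)}(H)|\le q^2$. But by Lemma \ref{gen}(a) the $q^2$ conjugates of $y$ under $X$ are nontrivial and distinct modulo $C_{Z(E)}(H)$. This is a contradiction.

For $A_3$ the involution $y$ has a nonzero $X_2$-coordinate. So it lies in the abelian group $X_2S'P$.
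\end{proof}

Now let $p$ be odd. With the addition $u+v=uv[u,v]^{-1/2}$, the group $Q$ is an $\FF_qS$-module, and $Q_0=C_Q(y)$ is a subspace. Write $[Q,y]$ for the subspace $Q(y-1)$.

\begin{lemma}\label{choice}
$Q_0$ is abelian, and $g,y$ can be chosen with $D\cap[Q,y]=0$.
\end{lemma}
\begin{proof}
Let $\al$ be extremal and $A=U_{\ge\al}$. By Lemma \ref{bound}, at most two roots above $\al$ lie outside $\al+\Delta(\al)$. If $A$ is not abelian, then $\theta-\al>\al$, so $\theta-\al=\al+\delta_1+\delta_2+\delta_3$ with $\delta_i\in\Delta(\al)$. Together with the three roots $\al+\delta_i+\delta_j$ this gives four such roots. So $A$ is abelian. Now $Q_0=U_{>\al}D$ gives $Q_0'\le Z_0$. Hence $Q_0'=1$, as $Q_0$ is a subspace.

Let $x=x_\al(1)$, and let $H_A\le H$ be an $A$-group. Choose $g,t\in H_A$ by Lemma \ref{sl2}, and put $V=\Omega_1(Z(E))$. Write $z\in Z$ as $z_1+z_0$ with $z_1\in[V,t]$ and $z_0\in C_V(t)$. Then $z_0=z_0^g\in D$ and $[z^g,x]=\pm z_1$. Also $z_1=0$ only for $z\in Z_0$.

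Suppose $D\cap[Q,y]\ne0$. An $E$-fixed vector in it has the form $v=u(y-1)$ with $u\in X\setminus Q_0$. Then $u\in Y$ and $\kappa(u)=\kappa(-u)=-\frac12(u,v)$. In each of two cases we find a subgroup $Y_1/Q_0$ of $(X\cap Y)/Q_0$ on which $\kappa$ is additive, and an element $a\in Y_1$ with $\kappa(a\pm u)=0$. By \eqref{aniso} $\kappa(u)\ne0$, so $u\notin Y_1$. Thus $a\pm u$ contradicts \eqref{aniso}.

\emph{Case 1: $\FF_qz_0\le D$ for some $z\in Z\setminus Z_0$.} Take $y=z^g$ and $Y_1=X_\al Q_0$. Up to a fixed sign of $\lambda$ we have $\kappa(x_\al(\lambda)\pm u)=\kappa(u)+\lambda(z\pm c)$, with $c\in Z$ independent of $\lambda$. One of $z\pm c$ is nonzero, so we can solve for $\lambda$.

\emph{Case 2: there is no such $z$.} Then $z_0\notin Z$ for $z\in Z\setminus Z_0$, as otherwise Case 1 applies to $z_1$. We claim that $x$ centralizes $V\cap Q$.

Put $V_0=[V,A]\cap[V,A^g]\le D$. By Lemma \ref{gen}(c), $t$ inverts $[V,H_A]/V_0$. It centralizes $V_0$ and $V/[V,H_A]$. The image of $H_A$ in $\Aut(V)$ has no nontrivial normal $p$-subgroup, so $t$ is central in it. Hence $[C_V(t),A]\le V_0$. If $x$ does not centralize the subspace $V\cap Q$, then $Z\le[V,x]$. So $z_0=[v',x]$ with $v'\in C_V(t)$, and $\lambda z_0=[v',x_\al(\lambda)]\in D$ for all $\lambda$. That is Case 1, and the claim follows.

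Since $x$ commutes with $X$ on $V$, we get $[z^g,x,X]=[z^g,X,x]=0$. So $X$ centralizes all $z_0$. Their images form a subgroup $\bar D_0\le\bar D$ of order $|Z/Z_0|$. Let $Y_1$ consist of the $a\in Q$ such that $[a,y]$ maps into $\bar D_0$. Then $y^a\in Z(E)$, so $Y_1\le X$. As in Lemma \ref{bound}, $|Y_1:Q_0|\ge|\bar D_0|$. Further $\kappa(a+u')=\kappa(a)+\kappa(u')$ for $a\in Y_1$ and $u'\in X\cap Y$. So $\kappa$ is injective on $Y_1/Q_0$, hence onto $Z/Z_0$. Choose $a$ with $\kappa(a)=-\kappa(u)$.
\end{proof}

\begin{lemma}\label{odd}
If $p$ is odd, then $\Phi=A_3$ and $X_2S'P\le E$.
\end{lemma}
\begin{proof}
Choose $y$ by Lemma \ref{choice}, and put $I=[Q,y]\cap Q_0$. As $W_0$ is isotropic and $[W,y]=C_W(y)^\perp$, we have $\dim Q_0/I\le1$. (If $C_W(y)>W_0$, note that $Z\le I$.) Hence $|D|\le q$ and $[Q_0,R]\le D\cap I=0$. If $a\in X\setminus Q_0$ centralizes $Q_0$, the proof of Lemma \ref{basic} works without the factor $Z$, and gives $Q_0=[a,R]+D$.

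Let $Q_{(i)}=\ker(y-1)^i$, and let $k$ be minimal with $Q_{(k)}=Q$. Suppose $2\le i<k$. Let $\mu\in\Psi$ be maximal with $w=x_\mu(1)\notin Q_{(i)}$. Then $a=[w,y;i-1]$ lies in $X\setminus Q_0$. It centralizes $Q_0$, because it lies in $[Q,y]$. Now $[a,R]=[[w,R],y;i-1]\le I$, and so $[a,R]=I$.

It follows that $Q_{(2)}\le[Q,R]+Q_0$, so $Q_{(2)}$ is orthogonal to $Q_0$. Then $W_0\le C_W(y)^\perp=[W,y]$, that is, $Q_0=I+Z$. Since $[w,R]\le U_{>\mu}$, which is $y$-invariant, induction on $l$ gives $Q_{(l)}\le U_{>\mu}$ for $l\le i$. Thus $Q_{(i)}=U_{>\mu}$ for every such $\mu$. By the definition of $c_0$, the space $Q_{(i)}/Z$ has dimension at most $c_0$ or at least $2d-c_0$.

If $k\ge3$, the case $i=2$ and orthogonality give $\dim W_0\le c_0$. Each factor $Q_{(i+1)}/Q_{(i)}$ embeds in $Q_0$, so it has dimension at most $c_0+1$. Hence $2d-2c_0\le c_0+1$, which the table excludes.

So $k=2$, and $\dim W_0=d$. By Lemma \ref{basic} and $|\bar D|\le q$, all extremal roots are simple. Thus $W_{\ge2}\le W_0$, $d=2$ and $\Phi=A_3$. Now $y$ centralizes $S'$, so it lies in the abelian group $X_2S'P$.
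\end{proof}

Lemmas \ref{inQ}, \ref{even} and \ref{odd} yield:

\begin{proposition}\label{notQ}
Let $E$ be essential with $Q\not\le E$. Then $E=E_j$ for some $j$, or one of the following holds.
\begin{itemize}
\item[(i)] $\Phi=A_2$, $S'P\le E$, and $E$ has an element with both simple root coordinates nonzero.
\item[(ii)] $\Phi=A_3$ and $X_2S'P\le E$.
\end{itemize}
\end{proposition}

Now let $E$ be essential with $\Qh\le E$. Let $M$ be $O^{p'}$ of a model for $N_\F(\Qh)$. It centralizes $Z(\Qh)$, so $\bar M=M/\Qh$ embeds in $\Sp(W)$. By Lemma \ref{wc}, $L=N_M(E)$ satisfies Hypothesis \ref{emb}. By \eqref{up}, an element of $\bar S$ that stabilizes an $\bar L$-invariant series of $W$ lies in $\bar E$. The series $[W,\bar E;i]$ shows that
\begin{equation}\label{line}
\bar E\cap X_\gamma\ne1\text{ implies }X_\gamma\le\bar E.
\end{equation}

\begin{lemma}\label{noncentric}
Let $C=C_{\bar L}(\bar E)$. If $C\le\bar L_0$, then $\bar E$ is essential in $\F_{\bar S}(\bar M)$. If $C\not\le\bar L_0$ and $\Phi_1$ exists, then $U(\Phi_1)\le\bar E$.
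\end{lemma}
\begin{proof}
If $C\le\bar L_0$, then $C\bar E/\bar E$ is a $p'$-group, and the first claim follows.

Let $g\in C\setminus\bar L_0$. Suppose $\al\in\Phi_1^+$ is maximal with $X_\al\not\le\bar E$. Put $e=e_\al$, $x=1+e\in\bar T$ and $f=x^g-1$. For no $a\in\bar T\setminus\bar E$ is $\gen{a,x^g}$ a $p$-group.

Suppose $1+u\in\bar E$ and $ue=eu=0$. Then $uf=fu=0$. So $e$ is not of the form $uu'-u'u$, as this would give $fef=0$, against Lemma \ref{pair}. Taking $u=e_{\al+\al_i}$ and $u'=\pm e_{-\al_i}$, we see that $\al$ is the highest root of $\Phi_1$. Thus $x\in Z(\bar S)$.

\emph{Let $p$ be odd.} Let $t$ be an involution of $\gen{x,x^g}\le C$. By Lemma \ref{pair} it commutes with $x$ and $x^g$, centralizes $V_0=\ker e/eW$, and acts nontrivially on $V_1=eW$. Let $Q_1$ be the analogue of $Q$ in $U(\Phi_1)$. It is the stabilizer in $\bar S$ of $0<eW<\ker e<W$, so it is normal in $C_{\bar M}(x)$.

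The two eigenspaces of $t$ on $Q_1/X_\al$ are nondegenerate for the commutator form. An element $u$ of the $\epsilon$-eigenspace induces a map $V_0\to V_1$ with image in the $\epsilon$-eigenspace of $V_1$. So the image of $[u,u']-1$ lies there too, for $u,u'$ in that eigenspace. If the $\epsilon$-eigenspace on $Q_1/X_\al$ is nonzero, it follows that $t=\epsilon$ on all of $V_1$. Hence $t$ inverts $Q_1/X_\al$ and $V_1$, and $tf=ft=-f$.

Let $\beta=\al-\al_i$ be a root. The coset $x_\beta(1)X_\al$ is $\bar E$-invariant, and contains a unique element $a=1+u$ inverted by $t$. So $a$ centralizes $\bar E$, and $a\in\bar T\setminus\bar E$. But $u^2=0$ and $fuf=f(tut)f=-fuf$. So $\gen{a,x^g}$ is a $p$-group, a contradiction.

\emph{Let $p=2$.} The $m$ roots from the table give a normal subgroup $A=1+\mathfrak a$ of $\bar S$, where $\mathfrak a^2=0$ and $\dim\mathfrak a=m>r/2$. By \eqref{line} and the third paragraph, $A\cap\bar E=1$. So $X=A\cap\bar T=C_A(\bar E)$. Choose an $X$-group $H\le C\bar E$, and take $g\in H\cap C$. Put $W^0=C_W(O^2(H))$.

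Let $1\ne1+u\in X$ and $w\in fW$, with $fuw\in W^0$. Modulo $W^0$, the vector $uw$ is fixed by $\gen{X,x^g}\ge O^2(H)$. So $uw\in W^0$. Then $w$ is fixed modulo $W^0$ by $\gen{1+u,X^g}\ge O^2(H)$. So $w\in W^0$.

Let $V=(fe)^NfW$ for large $N$. It is nonzero, $\bar E$-invariant and contained in $[W,O^2(H)]$. The previous paragraph with $u=e$ gives $fW=V\oplus(fW\cap W^0)$. For $u\in\mathfrak a$ consider the alternating form $b_u(w,w')=(uw,w')$ on $V$. It is nondegenerate if $1\ne1+u\in X$. Indeed, let $w$ be in its radical. Since $uw\in[W,O^2(H)]\perp W^0$, we get $uw\perp fW$. So $fuw=0$ and $w=0$.

The Pfaffian of $b_u$ has degree at most $r/2<m$. By Lemma \ref{cw} it has a nonzero $\bar E$-fixed zero $u$. Then $1+u\in X$, a contradiction.
\end{proof}

\section{Essential subgroups normal in $S$}

We keep the notation introduced before \eqref{line}. Whenever $E\unlhd S$, we replace $L$ by $O^{p'}(L)$, which is generated by conjugates of $S$.

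\begin{lemma}\label{Dn}
Let $\Phi=D_n$ and $K=K_{\{n-1,n\}}\le E$, with $K\unlhd L$. Then $E=E_{n-1}$ or $E=E_n$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{fork}. For odd $p$, the group $L/K\le\Omega_4^+(q)$ contains a Sylow subgroup and is not $p$-closed. It is not $\Omega_4^+(q)$, which has no strongly $p$-embedded subgroup. So it is $O^{p'}$ of a minimal parabolic subgroup.

For $p=2$ we have $L/K\le\Sp_4(q)$. In $\Sp_4(q)$, an element of $X_{n-1}X_n$ outside both factors has a $2$-group as centralizer, and is not conjugate into a factor. So $E/K$, which is central in $L/K$, contains no such element. Also $E\ne K$, as the involutions of $S/E$ are conjugate. Now use \eqref{line}.
\end{proof}

\begin{lemma}\label{D4}
If $\Phi=D_4$, $q>2$ and $\Qh\le E$, then $E=E_j$ for some $j$.
\end{lemma}
\begin{proof}
Here $\bar S=X_1\times X_3\times X_4$ acts on $W=\FF_q^2\otimes\FF_q^2\otimes\FF_q^2$, and $\bar L$ centralizes $\bar E$. Call the three factors \emph{axes}. By Lemma \ref{Dn}, symmetry and \eqref{line}, we may assume that $\bar E$ meets each axis trivially. The group $N=N_{\bar L}(\bar S)$ controls fusion in $\bar S$.

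Let $p=2$. For $s\in\bar S$, the function $w\mapsto(w^s,w)$ vanishes exactly when some coordinate of $s$ is zero. As $q>2$, the three coordinate planes are the only subgroups of order $q^2$ consisting of such elements. So $N$ permutes the axes and acts monomially, as a group of odd order. It is transitive on the nontrivial elements of $\bar S/\bar E$.

If $N$ fixes each axis, it acts nontrivially on each, so $\bar E=1$. If $N$ is transitive on the axes and $\bar E\ne1$, then $|\bar E|\le q$ and $N$ induces a group of order $3$. That is too small. So $\bar E=1$ in any case. But then $N$ is not transitive, since it permutes the axes.

Let $p$ be odd, and let $1\ne s\in\bar E$. Suppose $s$ has exactly two nonzero coordinates, say in $X_1$ and $X_3$. Then $X_1$ stabilizes the $\bar L$-invariant series given by the image and kernel of $(s-1)^2$, a contradiction. So $|\bar E|\le q$, and $s$ has Jordan blocks $4,2,2$ or $3,3,2$. Then $\bar L/\bar E$ embeds in $\mathrm{GL}_2(q)\times\mathrm{GL}_1(q)$, although $|\bar S/\bar E|\ge q^2$. So $\bar E=1$. The quadratic elements of $\bar S$ are those on the axes, so $N$ permutes the axes.

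If $p\ge5$, apply Lemma \ref{sl2} to $x\in X_1$. As $C_W(x)=[W,x]$, the module $W$ is a sum of natural modules for $\SL_2(p)$. A diagonal element $h$ of order $p-1$ has the two eigenspaces $W_1=[W,x]$ and $W_1^g$. The stabilizer of $0<W_1<W$ in $\bar L$ is $X_1$, and so $[h,\bar S]\le X_1$. Hence $C_{\bar S}(h)\ne1$. This group normalizes $W_1^g$, and hence $X_1^g$. So it lies in $\bar L_0^g$, a contradiction.

If $p=3$, then $N$ fixes an axis, say $X_1$, which is thus strongly closed. Take nontrivial $a\in X_1$ and $b\in X_3^g$, with $g\notin\bar L_0$. The group $\gen{a,b}$ has a strongly $3$-embedded subgroup. So it is a subdirect product of Dickson groups. It is therefore a central product of quasisimple groups and a group with a normal $3$-complement. Strong embedding leaves two options: its Sylow $3$-subgroups are cyclic, or it is $\SL_2(3^k)$. In both, a Sylow subgroup is generated by conjugates of $a$. So $b$ is conjugate into $X_1$, a contradiction.
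\end{proof}

\begin{theorem}\label{ess}
Let $E$ be essential in a saturated fusion system on $S=U\times P$. Then $E=E_j$ for some $j$, unless {\rm(i)} or {\rm(ii)} of Proposition \ref{notQ} holds, or
\begin{itemize}
\item[(iii)] $\Phi=D_4$, $q=2$ and $\Qh\le E$.
\end{itemize}
\end{theorem}
\begin{proof}
We use induction on $n$. By Proposition \ref{notQ} we may assume $\Qh\le E$. For $A_3$ use \eqref{line}, and for $D_4$ use Lemma \ref{D4}. Otherwise $\bar S=U(\Phi_1)\times\bar P$, where $\bar P=X_1$ in type $D_n$ and $\bar P=1$ in the other types. If $U(\Phi_1)\le\bar E$, then $\Phi=D_n$ and $E=E_1$ by \eqref{line}. So by Lemma \ref{noncentric} we may assume that $\bar E$ is essential in $\F_{\bar S}(\bar M)$. By induction we are done, unless $\bar E$ is one of the exceptions (i)--(iii). In these cases $E\unlhd S$. Assume that $E$ is no $E_j$.

\emph{Case} (i), $\Phi=A_4$. Here $\bar E$ contains a regular unipotent element of $\bar S$. So $\bar S$ stabilizes the series $[W,\bar E;i]$, a contradiction.

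\emph{Case} (ii), $\Phi=A_5$. Again $\bar E$ contains no regular element. So $E=K_{\{2,4\}}$ by \eqref{line}. The group $X=X_2X_4$ acts quadratically on $V=C_W(\bar E)$, and $W/V$ is dual to $V$. In Lemma \ref{gen}(c) we thus have $V_2\ne V_0$. For $v\in V_2\setminus V_0$ the map $a\mapsto[v,a]$ embeds $X$ in $V_1/V_0$. But $|V_1/V_0|\le q$, since $X_2$ acts on $V$ by transvections.

\emph{Case} (ii), $\Phi=D_5$. Put $K=K_{\{4,5\}}$. The group $\bar K$ is abelian of order $q^5$, and $|E:K|\le q$. Each element of $\bar E\setminus\bar K$ has a centralizer of order $q^3$ in $\bar K$. So $\bar K$ is characteristic in $\bar E$, and Lemma \ref{Dn} applies.

\emph{Case} (iii), $\Phi=D_6$. The group $K=K_{\{3,5,6\}}$ is normal in $L$ by Lemma \ref{wc} for $\bar S$. The group $L$ centralizes $E/K$ and $Z(\bar K)\ge X_1$. So it normalizes $V=[W,X_1]\cong W/V$. The factors $[V,K;i]/[V,K;i+1]$ have dimensions $2,4,2$. The group $X_3$ centralizes the middle factor, and $X_5X_6$ centralizes the outer ones. By Lemma \ref{gen}(b), $X_3\le E$ or $X_5X_6\le E$. In the first case Lemma \ref{Dn} applies, and in the second $E=E_3$.
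\end{proof}

From now on $P=1$, $n\ge4$, and $(\Phi,q)\ne(A_4,2),(D_4,2)$. Write $l\sim j$ if the nodes $l$ and $j$ are adjacent. For $K=E_j$ we have $\kk_1=\bigoplus_{l\ne j}M_l$. Here $M_l$ is spanned by $e_{\al_l}$, together with $e_{\al_l+\al_j}$ if $l\sim j$.

\begin{proposition}\label{auto}
Let $E_j$ be essential, and let $L$ be $O^{p'}$ of a model for $N_\F(E_j)$. Then $L/E_j\cong\SL_2(q)$, and $L$ induces on $\kk$ the same group as $\gen{X_{\al_j},X_{-\al_j}}$. In particular $L$ normalizes each $K_{\{j,l\}}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lin}, $L$ acts linearly on $\kk$. We first show that it normalizes each $M_l$. For $v\in\kk_1$ let $\rho(v)$ be the rank of $\operatorname{ad}v$ on $\kk$. It takes a constant value $\rho_l$ on $M_l\setminus0$. Over $\bar\FF_q$ a torus scales the $M_l$ independently. So deleting components of $v$ does not increase $\rho(v)$.

Suppose $v$ has nonzero components in $M_l$ and $M_k$. We claim that $\rho(v)>\rho_l$, with two exceptions:
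\begin{itemize}
\item[(a)] $\Phi=D_n$, and $l,k$ are end nodes with a common neighbour;
\item[(b)] $\Phi=A_4$, and up to symmetry $l=4$ and $\{j,k\}=\{1,2\}$.
\end{itemize}
After conjugating by $\gen{X_{\pm\al_j}}$ and deleting components, we may take $v=e_\gamma+e_\delta$. Here $\gamma=\al_l$, $\delta\in\{\al_k,\al_k+\al_j\}$ and $(\gamma,\delta)\in\{0,-1\}$.

Consider the roots $\beta$ with $(\beta,\delta)=-1$, $(\beta,\gamma)\ge0$ and $(\beta+\delta,\gamma)\le0$. They come in pairs $\{\beta,-\beta-\delta\}$, and each pair has a member of degree at least $0$. At most one of these roots has degree $0$, namely one of $\pm\al_j$. There are at least two pairs, except when $\gamma\perp\delta$ and either (a) holds or $\Phi=A_4$. In the latter case there is one pair, and it involves $\pm\al_j$ only in (b). So we find such a $\beta$ of positive degree. Then $e_\beta\in\ker\operatorname{ad}e_\gamma$ and $[e_\delta,e_\beta]\notin\operatorname{im}\operatorname{ad}e_\gamma$. Hence $\rho(e_\gamma+te_\delta)>\rho_l$ for generic $t$, and by scaling for $t=1$.

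Merge the summands related by (a) or (b). Let $\mathcal P$ be the set of vectors not in the span of the vectors with smaller $\rho$. It contains each $M_l\setminus0$, and by the claim each of its elements lies in one merged summand. There is a unique finest direct decomposition of $\kk_1$ whose summands cover $\mathcal P$. The group $L$ permutes its summands, and $S$ fixes them. So $L$ normalizes each merged summand.

In case (a), if $j$ is not the branch node, then $S$ and hence $L$ centralize the merged summand. If $j$ is the branch node, put $M^*=\bigoplus_{l\sim j}M_l$. Then $L$ centralizes the $3$-space $[M^*,M^*]$. So it preserves three alternating forms on $M^*$, whose radicals are the three $M_l$.

In case (b) we have $\rho_k=2<\rho_4=3$, so $M_k$ is invariant. Thus in all cases $L$ normalizes the $M_l$ with $l\sim j$, and centralizes the other composition factors of $\kk_1$. Any two of these $M_l$ are dual, by the bracket. So $L/E_j$ is faithful on each of them, and it is $\SL_2(q)$ by Dickson's theorem.

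It remains to treat $M_4$ in case (b). By Gasch\"utz's theorem $L$ centralizes a vector $e_{\al_4}+c\,e_{\al_1+\al_2}$. Suppose $c\ne0$, and let $h\in N_L(S)$ have order $q-1>1$. It acts linearly on $W$. It maps $v_{\al_4}$ to a vector $v$ with coefficients $1,c',0$ at $\al_4,\al_1+\al_2,\al_1$, where $c'\ne0$.

Use $5\times5$ matrices. Let $A=U_{\ge\al_4}$ be the last column, and $w=[v,x_{\al_3}(1)]$. The group $A^h$ is abelian and $(v,w)=\pm2c'$, so $p=2$. Let $\sigma(u)\in Q$ be the lift of $u\in W$ with corner entry $0$. Then
\[[\sigma(tv),x_{\al_3}(s)]=\sigma(stw)\,x_\theta(c'st^2).\]
Multiplication by $\lambda\ne0,1$ on $A$ gives an $S$-endomorphism $\Lambda$ of $A^h$, which induces $\lambda$ on $A^h/Z$ and on $Z$. Applying $\Lambda$ to the displayed equation yields
\[\Lambda(\sigma(stw))=\sigma(\lambda stw)\,x_\theta\bigl(c'(\lambda^2-\lambda)st^2\bigr).\]
The left side depends only on $st$, and the right side does not. So $c=0$.

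Hence $L$ induces the standard group on $\kk_1$, which generates $\kk$.
\end{proof}

\section{The fusion system $\F$}

We work in the subcentric linking locality $\cL$ of $\F$, which exists by \cite{He}, building on \cite{Ch,GL}. A subgroup $R\unlhd S$ is subcentric if $C_\F(R)$ is constrained, and overgroups of subcentric subgroups are subcentric. For such $R$, the set $N_\cL(R)$ is a finite group and a model for $N_\F(R)$. By Proposition \ref{normal}, this applies to every normal subgroup of $S$ containing $Z$.

Let $I=\{j:E_j\text{ is essential}\}$. For $j\in I$ put $L_j=O^{p'}(N_\cL(E_j))$. Let $B$ be the group of elements of $N_\cL(S)$ that normalize every $E_j$, $j\in I$. By Theorem \ref{ess} and Proposition \ref{auto}, $N_{L_j}(S)\le B$. Put $G_j=L_jB$.

\begin{lemma}\label{two}
Let $j\ne k$ in $I$, $K=K_{\{j,k\}}$ and $M=\gen{L_j,L_k}\le N_\cL(K)$. If $j\sim k$, then $M/K\cong\SL_3(q)$. Otherwise $M/K$ is a central product of two copies of $\SL_2(q)$.
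\end{lemma}
\begin{proof}
Theorem \ref{ess}, applied to $\F_S(M_1)$, gives:
\begin{equation}\label{closed}
\text{if $S\le M_1\le M$ and $M_1$ contains neither $L_j$ nor $L_k$, then $S\unlhd M_1$.}
\end{equation}

\emph{Let $j\sim k$.} Let $Y$ be the first factor of the upper central series of $K$ on which $S$ acts nontrivially. Its nontrivial constituents for the Levi subgroup correspond to the shortest paths from a node in $\Psi$ to $\{j,k\}$. So as an $S$-module, $Y$ is the sum of a natural module $\gen{v_1,v_2,v_3}$, a trivial module, and in type $A_n$ possibly one dual natural module. Choose notation so that $[v_2,X_j]=\gen{v_1}$ and $[v_3,X_k]=\gen{v_2}$. By Lemma \ref{lin}, $M$ acts linearly on $Y$.

The spaces $C_Y(E_j)$ and $C_Y(E_k)$ are upper central factors of $E_j$ and $E_k$. By Proposition \ref{auto}, $L_j$ normalizes $\gen{v_1,v_2}$, and $L_k$ normalizes $\gen{v_1}$. By the same proposition and Gasch\"utz's theorem, $C_{Y/\gen{v_1}}(E_k)$ is a sum of natural and trivial modules for $L_k/E_k$. So $v_1,v_2$ generate a $3$-dimensional $L_k$-module $V$.

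Now $V/\gen{v_1,v_2}$ lies in $C_{Y/\gen{v_1,v_2}}(E_j)$. This space is centralized by $S$, and hence by $L_j$. So $M$ normalizes $V$, and it induces $\SL_3(q)$ there. If $C$ is the kernel, then $C/K$ is a $p'$-group.

For $1\ne z\in Z(S/K)$, \eqref{closed} shows that $C_M(z)$ normalizes $S$. So $C_C(z)$ centralizes $S/K$. Each nontrivial element of the noncyclic group $E_j/K$ is $L_j$-conjugate to such a $z$. By coprime action $C$ centralizes $E_j/K$, and therefore its normal closure $M/K$. The Schur multiplier of $\SL_3(q)$ is a $p$-group, so $C=K$.

\emph{Let $j\not\sim k$.} Then $S/K=X_j\times X_k$, and $N_M(S)$ permutes the two factors. We first reduce to the case that it fixes them. This is clear for $p=2$.

For odd $p$ let $t_j\in L_j$ be an involution. It centralizes $S/K$, so it centralizes $L_k/E_k$, and then $L_k/K$. Thus $t_jK$ is central in $M/K$. If the factors are interchanged, then $t_jK=t_kK$. On $KS'/S'$ the element $t_j$ inverts exactly the coordinates $l\sim j$. So $j$ and $k$ have the same neighbours. Then $\Phi=D_n$, and Lemma \ref{fork} gives $M/K=\Omega_4^+(q)$.

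So we may assume that $X_j$ and $X_k$ are strongly closed in $S/K$. Let $a,b\in M/K$ be conjugates of elements of $X_j$ and $X_k$. Both act quadratically on the faithful module $K/K'$. Suppose $H_0=\gen{a,b}$ is not a $p$-group. Then it has a quotient $H_0/C$ which is a Dickson group. Let $T_0\le S/K$ be a Sylow subgroup of $H_0$, after conjugation.

A Sylow $p$-subgroup of a Dickson group is irreducible under its normalizer. So $T_0\cap X_j$ and $T_0\cap X_k$ both cover $T_0C/C$. Hence $T_0\cap C$ lies in neither factor. By \eqref{closed} its normalizer is $p$-closed. The Frattini argument shows that $H_0/C$ is $p$-closed, a contradiction. So $H_0$ is a $p$-group, hence abelian. The normal closures of $X_j$ and $X_k$ therefore commute, and the lemma follows.
\end{proof}

Put $G_{jk}=\gen{G_j,G_k}=MB$. By Lemma \ref{two}, the chamber system $G_{jk}/B$ is a projective plane or a generalized digon. Accordingly $G_{jk}=G_jG_kG_j=G_kG_jG_k$, or $G_{jk}=G_jG_k=G_kG_j$.

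\begin{lemma}\label{three}
For distinct $a,b,c\in I$, the groups $G_a,G_b,G_c$ lie in a common finite subgroup of $\cL$.
\end{lemma}
\begin{proof}
It suffices to find a subgroup $N$ with $Z\le N\le S$ that is normalized by all three groups. Write $N^j$ and $N^{jk}$ for the normal closures of $N$ under $G_j$ and $G_{jk}$. For $j,k\in\{a,b,c\}$ we have $Z^{jk}\le Z(K_{\{j,k\}})\le K_{\{a,b,c\}}$, because $n\ge4$. So all closures below are taken inside groups of rank at most two. Note that $G_j$ normalizes $Z$ unless $\al_j\in\Psi$.

If $c$ is adjacent to neither $a$ nor $b$, take $N=(Z^{ab})^c$. This group equals both $(Z^{ab})^{ac}$ and $(Z^{ab})^{bc}$.

Otherwise we may assume $a\sim b\sim c$, and at most one of the three roots is in $\Psi$. If $\al_b,\al_c\notin\Psi$, then $Z^a=Z^{ac}$ and $Z^{ab}=(Z^a)^b$. So $N=(Z^a)^{bc}=(Z^{ab})^c=(Z^{ab})^{ac}$ has the required property. The case $\al_a,\al_b\notin\Psi$ is symmetric. If $\al_a,\al_c\notin\Psi$, take $N=((Z^b)^{ac})^b$. It equals both $(Z^{ab})^{bc}$ and $(Z^{bc})^{ab}$.
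\end{proof}

The next result is an instance of a theorem of Tits \cite{T3}. We include the argument.

\begin{proposition}\label{build}
Let $\Gamma$ be the universal completion of the amalgam of the groups $B$, $G_j$ and $G_{jk}$, for $j,k\in I$. Then these groups embed in $\Gamma$, and $\Gamma/B$ is a building whose diagram is the subdiagram $I$.
\end{proposition}
\begin{proof}
By Lemma \ref{three}, each subamalgam of rank three has a faithful completion. The resulting chamber system is not of type $C_3$ or $H_3$. So its universal $2$-cover is a building \cite{T2}. This is the assertion in rank three.

For a reduced word $j_1\cdots j_r$, consider the sequences $(g_1,\dots,g_r)$ with $g_i\in G_{j_i}\setminus B$, modulo moving elements of $B$ between neighbours. A braid move induces a bijection between two such sets. Every closed sequence of braid moves is composed of inessential ones and of ones inside a subword of rank three \cite[Theorem 2.17]{Ro}. So it induces the identity. We obtain a well defined set $C(w)$ for each element $w$ of the Weyl group of $I$, with $C(1)=B$.

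Let $\mathcal C$ be the disjoint union of the $C(w)$. It is the disjoint union of the sets $G_{jk}\times_BC(w)$, where $w$ runs over the shortest coset representatives. The same holds for each $G_j$. Hence these groups act compatibly on $\mathcal C$, and so $\Gamma$ acts. The product map $\mathcal C\to\Gamma$ is inverse to the orbit map of $1$. The $C(w)$ thus form a Bruhat decomposition of $\Gamma$, which proves the assertion.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $O_p(\F)=1$. The building $\Gamma/B$ is spherical, and its panels have $q+1$ chambers. So $\Gamma$ is finite, with Sylow $p$-subgroup $S$. The group $N=N_\cL(S)$ acts on the amalgam, hence on $\Gamma$ and on the building, extending the action of $B$.

The kernel of $S$ on the building is normalized by $N$ and by all $G_j$. So it lies in each $E_j$, $j\in I$, and is normal in $\F$. Thus $S$ acts faithfully. As $C_N(S)\le S$, so do $N$ and $\Gamma$.

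Suppose $s\in S$ fixes a chamber opposite to $B$. It then fixes two chambers in each panel of $B$, and so lies in each $E_j$, $j\in I$. Hence it fixes all neighbours of $B$. By Tits' rigidity theorem \cite[4.1.1]{T1}, $s=1$. The number of opposite chambers is $q^\ell$, where $\ell$ is the number of positive roots with support in $I$. So $|S|\le q^\ell$, and $I=\{1,\dots,n\}$.

By the classification of finite buildings \cite{T1}, $\Gamma/B$ is the building of $G$, and its automorphism group is $\Aut(G)$. In rank at least four, a chamber transitive group of automorphisms contains $G$ \cite{Se}. Hence $H=\Gamma N$ satisfies $G\le H\le\Aut(G)$. Further $N=N_H(S)$, and $S$ is a Sylow $p$-subgroup of both $H$ and $G$. By Theorem \ref{ess}, both $\F$ and $\F_S(H)$ are generated by $\Aut_N(S)$ and the groups $\Aut_{L_j}(E_j)$. So $\F=\F_S(H)$.
\end{proof}

The system $\F_S(G)$ is generated by the groups $\Aut_{L_j}(E_j)$, together with $\Aut_{N_{L_j}(S)}(S)$. So it equals $O^{p'}(\F)$, and the Corollary follows.

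\end{document}
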